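# A short proof of the Farthing–Muhly–Yeend theorems on finitely aligned higher-rank graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farthing, Muhly and Yeend gave groupoid models for the Toeplitz and Cuntz–Krieger algebras of a finitely aligned $k$-graph, and deduced a Cuntz–Krieger uniqueness theorem. We derive all three results, in full generality, from one lemma. The lemma is proved by compressing an element of an ideal with a path of maximal degree. No earlier uniqueness theorem, AF structure or amenability result is used, and the proof of the uniqueness theorem uses no groupoids.

## 1. The theorems

A *$k$-graph* is a countable category $\Lambda$ with a functor $d:\Lambda\to\mathbb N^k$ such that, whenever $d(\lambda)=m+n$, there is a unique factorization $\lambda=\mu\nu$ with $d(\mu)=m$ and $d(\nu)=n$. Its *vertices* are the elements of degree $0$, and $v\Lambda=r^{-1}(v)$. Put
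$$\Lambda^{\min}(\mu,\nu)=\{(\alpha,\beta):\mu\alpha=\nu\beta,\ d(\mu\alpha)=d(\mu)\vee d(\nu)\}.$$
Throughout, $\Lambda$ is *finitely aligned*, meaning that these sets are finite. Sources and infinite receivers are allowed. A set $E\subseteq v\Lambda$ is *exhaustive* if for each $\tau\in v\Lambda$ there is $\alpha\in E$ with $\Lambda^{\min}(\alpha,\tau)\ne\emptyset$.

**The algebras.** The Toeplitz algebra $\mathcal TC^*(\Lambda)$ is the universal C\*-algebra generated by partial isometries $t_\lambda$, $\lambda\in\Lambda$, such that the $t_v$ ($v$ a vertex) are mutually orthogonal projections, $t_\mu t_\nu=t_{\mu\nu}$ when $s(\mu)=r(\nu)$, and
$$t_\mu^*t_\nu=\sum_{(\alpha,\beta)\in\Lambda^{\min}(\mu,\nu)}t_\alpha t_\beta^*.\tag{1}$$
Write $q_\lambda=t_\lambda t_\lambda^*$. By (1), $q_\mu q_\nu=\sum q_{\mu\alpha}$ is self-adjoint, so these projections commute. For finite $E\subseteq v\Lambda$ put
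$$Q_{v,E}=t_v\prod_{\alpha\in E}(1-q_\alpha),$$
where $1$ is an adjoined unit. The Cuntz–Krieger algebra $C^*(\Lambda)$ is obtained by adding the relations $Q_{v,E}=0$ for all finite exhaustive $E$. We use the same letters for the generators of both algebras.

**Paths.** For $m\in(\mathbb N\cup\{\infty\})^k$, let $\Omega_{k,m}$ be the $k$-graph of pairs $(i,j)\in\mathbb N^k\times\mathbb N^k$ with $i\le j\le m$, where $(i,j)(j,l)=(i,l)$ and $d(i,j)=j-i$. A *path* of degree $d(x)=m$ is a degree-preserving functor $x:\Omega_{k,m}\to\Lambda$. Its range is $r(x)=x(0,0)$, and its shifts are $(\sigma^nx)(i,j)=x(i+n,j+n)$ for $n\in\mathbb N^k$, $n\le m$.

Let $X$ be the set of all paths, and identify $\Lambda$ with the paths of finite degree. Call $\lambda\in\Lambda$ a *prefix* of $x$, written $\lambda\preceq x$, if $\lambda=x(0,n)$ for some $n$. The sets $D_\lambda=\{x:\lambda\preceq x\}$ are the *cylinders*.

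Unique factorization immediately gives the following. A path is determined by its prefixes. Any two prefixes of $x$ are prefixes of a third. Concatenation $z\mapsto\lambda z$ is a bijection $D_{s(\lambda)}\to D_\lambda$ with inverse $\sigma^{d(\lambda)}$, and $\alpha\preceq z$ if and only if $\lambda\alpha\preceq\lambda z$.

A path $x$ is a *boundary path*, written $x\in\partial\Lambda$, if for every $\lambda\preceq x$ and every finite exhaustive $E\subseteq s(\lambda)\Lambda$ there is $\alpha\in E$ with $\lambda\alpha\preceq x$. It is *aperiodic* if $\sigma^mx=\sigma^nx$ implies $m=n$.

> **Theorem A** ([FMY, Theorem 7.1]). Suppose every vertex is the range of an aperiodic boundary path. If $\pi$ is a $*$-homomorphism from $C^*(\Lambda)$ to a C\*-algebra and $\pi(t_v)\neq0$ for every vertex $v$, then $\pi$ is injective.

**The groupoid.** Let $S_\Lambda$ consist of the finite sets $F$ of pairs $(\mu,\nu)$ with $s(\mu)=s(\nu)$ such that $\Lambda^{\min}(\mu,\xi)=\Lambda^{\min}(\nu,\eta)=\emptyset$ for distinct $(\mu,\nu),(\xi,\eta)\in F$. Put $F^*=\{(\nu,\mu):(\mu,\nu)\in F\}$ and
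$$FF'=\{(\mu\alpha,\eta\beta):(\mu,\nu)\in F,\ (\xi,\eta)\in F',\ (\alpha,\beta)\in\Lambda^{\min}(\nu,\xi)\}.$$
Each $F$ acts on $D_F=\bigcup_{(\mu,\nu)\in F}D_\nu$ by $\theta_F(\nu z)=\mu z$.

Let $\mathcal G_\Lambda$ be the set of germs $[F,x]$ with $x\in D_F$. Here $[F,x]=[F',x']$ if $x=x'$ and $FP=F'P$ for some idempotent $P$ with $x\in D_P$. The product is $[F,\theta_{F'}(x)][F',x]=[FF',x]$. The topology is generated by the sets $\Psi(F)=\{[F,x]:x\in D_F\}$ and their complements.

> **Theorem B** ([FMY, §§4–6, in particular Theorems 6.9 and 6.13]). $S_\Lambda$ is an inverse semigroup, $\mathcal G_\Lambda$ is a locally compact Hausdorff ample groupoid with unit space $X$, and $\partial\Lambda$ is closed and invariant. There are isomorphisms
> $$\mathcal TC^*(\Lambda)\cong C^*(\mathcal G_\Lambda),\qquad C^*(\Lambda)\cong C^*(\mathcal G_\Lambda|_{\partial\Lambda})$$
> sending $t_\lambda$ to the indicator function of $\Psi(\{(\lambda,s(\lambda))\})$ and to its restriction, respectively.

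## 2. Earlier proofs, and what is new

Kumjian and Pask [KP] treated row-finite graphs without sources. In [FMY], the injectivity in Theorem B is imported from the uniqueness theorems [RS, Theorem 8.1] and [RSY, Theorem 4.2]. Theorem A is then deduced from Theorem B and a result of [KPR] on essentially free groupoids. The other proofs I know follow one of two routes.

*The direct route.* Raeburn, Sims and Yeend [RSY] prove uniqueness under a hypothesis that Shotwell [Sh] later showed is equivalent to that of Theorem A. Their proof has four steps:

1. Enlarge a finite set $E\subseteq\Lambda$ to a set $\Pi E$ closed under an exchange operation, and prove that $\Pi E$ is finite.
2. Orthogonalize the associated range projections and construct matrix units, showing that the core is AF.
3. Show that a representation with nonzero vertex projections is faithful on these matrix algebras.
4. Use the matrix units and aperiodicity to prove a norm estimate for the conditional expectation.

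Lewin and Sims [LS] replace the hypothesis by a condition on finite paths and reuse this argument. The streamlined treatment of Sims, Whitehead and Whittaker [SWW] also uses $\Pi E$ and the matrix units.

*The groupoid route.* Spielberg [Sp] derives the defining relations from the groupoid, for general categories of paths. See [E, DM] for the approach through tight groupoids. General uniqueness theorems for groupoids concern the reduced algebra. This route therefore needs the model, such a theorem, and the equality of the full and reduced algebras. That equality comes from an AF core or from amenability [Sp, RSWY]. Starling's recent uniqueness theorem [St, Theorem 5.1] also starts from the identification of $C^*(\Lambda)$ with a reduced groupoid algebra.

**What is new** is the proof, chiefly that of Lemma 1. One compression replaces steps 1–3. It puts a vertex projection in $\overline{\Phi(I)}$, where $\Phi$ is the conditional expectation and $I$ is any nonzero ideal. Step 4 then reduces to cutting down along one aperiodic path at one vertex. Sections 3 and 4 are a complete proof of Theorem A from the defining relations and elementary C\*-algebra theory.

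The same lemma replaces both uniqueness theorems imported by [FMY] for Theorem B. Sections 5 and 6 prove that theorem, including the construction of the groupoid. No result about $k$-graph algebras is assumed.

**Borrowed ideas.** Averaging over the gauge action and compressing away terms of nonzero degree go back to Cuntz and Krieger [CK]. Filtering the core by degree and considering extremal degrees are familiar for correspondences and product systems. See [DK], and Kakariadis's short proof [K] of gauge-invariant uniqueness for a single correspondence. Compression to a multiple of a vertex projection is used algebraically in [ACHR], for row-finite graphs without sources, where a normal form is available. Filters and maximal filters as paths come from [E, BSV, Sp], and the groupoid of triples from [KP, Y].

## 3. The lemma

Let $A$ be $\mathcal TC^*(\Lambda)$ or $C^*(\Lambda)$. Ideals are closed and two-sided. We use the following fact twice. It holds because a projection in the quotient has norm $0$ or $1$.

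$(*)$ *A projection at distance less than $1$ from an ideal belongs to that ideal.*

A *monomial* is an element $t_\mu t_\nu^*$ with $s(\mu)=s(\nu)$. By (1), $t_\mu^*t_\nu=\delta_{\mu,\nu}t_{s(\mu)}$ when $d(\mu)=d(\nu)$, and monomials multiply by the rule
$$(t_\mu t_\nu^*)(t_\xi t_\eta^*)=\sum_{(\alpha,\beta)\in\Lambda^{\min}(\nu,\xi)}t_{\mu\alpha}t_{\eta\beta}^*.$$
Hence the monomials have dense span in $A$, and the spaces
$$B_n=\overline{\operatorname{span}}\{t_\mu t_\nu^*:d(\mu)=d(\nu)\le n\},\qquad n\in\mathbb N^k,$$
form an increasing family of C\*-subalgebras.

Universality gives the *gauge action* $\gamma_\omega(t_\lambda)=\omega^{d(\lambda)}t_\lambda$ of $\mathbb T^k$, which is continuous on monomials and hence on $A$. The average $\Phi(a)=\int_{\mathbb T^k}\gamma_\omega(a)\,d\omega$ is a faithful conditional expectation. It fixes the monomials with $d(\mu)=d(\nu)$ and kills the others, so its range is the *core* $B=\overline{\bigcup_nB_n}$. Clearly $\Phi(t_\lambda^*at_\lambda)=t_\lambda^*\Phi(a)t_\lambda$.

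**Lemma 1.** *Let $I$ be a nonzero ideal of $A$, and let $J=\overline{\Phi(I)}$. Then $J$ contains a nonzero projection $Q_{v,E}$. If $A=C^*(\Lambda)$, then $J$ contains $t_w$ for some vertex $w$.*

*Proof.* By the properties of $\Phi$, $J$ is a nonzero ideal of $B$, and $t_\lambda^*Jt_\lambda\subseteq J$ for all $\lambda$. There are $n$ and a nonzero $b\in J\cap B_n$. Otherwise $B\to B/J$ would be injective, hence isometric, on every $B_n$, and so isometric on $B$.

Some vertex $u$ has $bt_u\ne0$, since otherwise $bA=0$. There are only finitely many degrees below $n$. So we can **choose $\lambda$ of maximal degree subject to $d(\lambda)\le n$ and $bt_\lambda\neq0$.** Rescale $b$ so that $\|bt_\lambda\|=1$, and put
$$v=s(\lambda),\qquad y=t_\lambda^*b^*b\,t_\lambda,\qquad R=\{\alpha\in v\Lambda:\alpha\ne v,\ d(\lambda\alpha)\le n\}.$$
Then $y\in J$ and $\|y\|=1$. Maximality gives
$$y\,t_\alpha=0\qquad(\alpha\in R).\tag{2}$$

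Suppose $d(\mu)=d(\nu)\le n$. Relation (1) expands $t_\lambda^*t_\mu t_\nu^*t_\lambda$ as a finite sum of terms $t_\alpha t_\beta^*t_{\beta'}t_{\alpha'}^*$ with $d(\beta)=d(\beta')$ and $d(\lambda\alpha)=d(\lambda\alpha')=d(\lambda)\vee d(\mu)\le n$. Each such term is $0$, or $t_v$, or $t_\alpha t_{\alpha'}^*$ with $\alpha,\alpha'\in R$. Since $b^*b\in B_n$, there are therefore a finite set $E\subseteq R$ and scalars $c,c_{\alpha,\alpha'}$ with
$$\Big\|y-c\,t_v-\sum_{\alpha,\alpha'\in E}c_{\alpha,\alpha'}\,t_\alpha t_{\alpha'}^*\Big\|<\tfrac12 .$$

Multiply on the right by $Q=Q_{v,E}\in B$. We have $yQ=y$ by (2), and $t_{\alpha'}^*Q=0$ for $\alpha'\in E$. Thus
$$\|y-cQ\|<\tfrac12 .$$
As $\|y\|=1$, this forces $Q\neq0$ and $|c|>\frac12$. Hence $\|c^{-1}y-Q\|<1$, and $Q\in J$ by $(*)$.

If $A=C^*(\Lambda)$, then $E$ is not exhaustive, because $Q\neq0$. So some $\tau\in v\Lambda$ has $t_\alpha^*t_\tau=0$ for all $\alpha\in E$, and $t_{s(\tau)}=t_\tau^*Qt_\tau\in J$. $\square$

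If $I$ is gauge-invariant, then $J\subseteq I$. So the gauge-invariant uniqueness theorem of [RSY] is an immediate consequence.

## 4. Proof of Theorem A

Suppose $I=\ker\pi$ is nonzero. By Lemma 1 there are a vertex $v$ and $a\in I$ with $\|\Phi(a)-t_v\|<1$. The element $a-\Phi(a)$ lies in the closed span of the monomials $t_\mu t_\nu^*$ with $d(\mu)\ne d(\nu)$. So some finite linear combination $h$ of such monomials satisfies
$$\|a-t_v-h\|<1.\tag{3}$$
Let $x$ be an aperiodic boundary path with range $v$. For $\rho\in\Lambda$ put $e_\rho=q_\rho$ if $\rho\preceq x$, and $e_\rho=1-q_\rho$ otherwise. These projections commute.

*Aperiodicity removes $h$.* Let $t_\mu t_\nu^*$ be one of the monomials in $h$. We claim that
$$e_{\mu\alpha}\,t_\mu t_\nu^*\,e_{\nu\alpha}=0\quad\text{for some }\alpha\in s(\mu)\Lambda .$$
If $\mu$ or $\nu$ is not a prefix of $x$, take $\alpha=s(\mu)$. Otherwise $\sigma^{d(\mu)}x\neq\sigma^{d(\nu)}x$, so some $\alpha$ is a prefix of exactly one of these two paths. Then exactly one of $\mu\alpha$ and $\nu\alpha$ is a prefix of $x$, and the claim follows from
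$$q_{\mu\alpha}\,t_\mu t_\nu^*=t_{\mu\alpha}t_{\nu\alpha}^*=t_\mu t_\nu^*\,q_{\nu\alpha}.$$

Hence there is a finite set $K\subseteq\Lambda$ containing $v$ such that $p=\prod_{\rho\in K}e_\rho$ satisfies $php=0$. Since $p\le t_v$, (3) gives $\|pap-p\|<1$. So $p\in I$ by $(*)$.

*The boundary condition produces a vertex.* Choose $\lambda\preceq x$ extending every member of $K$ that is a prefix of $x$. Let $K'=\{\rho\in K:\rho\not\preceq x\}$, and consider the finite set
$$E=\{\alpha:(\alpha,\beta)\in\Lambda^{\min}(\lambda,\rho)\text{ for some }\rho\in K'\text{ and some }\beta\}.$$
For $\alpha\in E$, the path $\lambda\alpha$ extends a member of $K'$, so it is not a prefix of $x$. As $x$ is a boundary path, $E$ is not exhaustive. Choose $\tau\in s(\lambda)\Lambda$ with $t_\alpha^*t_\tau=0$ for all $\alpha\in E$.

For $\rho\in K'$, relation (1) gives $t_\rho^*t_{\lambda\tau}=\sum t_\beta t_\alpha^*t_\tau=0$. For $\rho\in K\setminus K'$ we have $q_\rho t_{\lambda\tau}=t_{\lambda\tau}$. Therefore $p\,t_{\lambda\tau}=t_{\lambda\tau}$, and
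$$t_{s(\tau)}=t_{\lambda\tau}^*\,p\,t_{\lambda\tau}\in I .$$
This contradicts $\pi(t_{s(\tau)})\neq0$. $\blacksquare$

## 5. The path space and the groupoid

Give $X$ the topology generated by the cylinders and their complements. Looking at the prefix of degree $d(\mu)\vee d(\nu)$ shows that
$$D_\mu\cap D_\nu=\bigsqcup_{(\alpha,\beta)\in\Lambda^{\min}(\mu,\nu)}D_{\mu\alpha}.\tag{4}$$
Hence the sets $U(\lambda,E)=D_\lambda\setminus\bigcup_{\alpha\in E}D_{\lambda\alpha}$, with $E\subseteq s(\lambda)\Lambda$ finite, form a basis.

**Lemma 2.**

(a) *$X$ is Hausdorff, each $D_\lambda$ is compact and open, and $z\mapsto\lambda z$ is a homeomorphism $D_{s(\lambda)}\to D_\lambda$.*

(b) *A path lies in $\partial\Lambda$ if and only if each of its neighbourhoods contains some cylinder.*

(c) *$\partial\Lambda$ is closed and meets every $D_v$. For $z\in D_{s(\lambda)}$, we have $z\in\partial\Lambda$ if and only if $\lambda z\in\partial\Lambda$.*

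*Proof.* (a) Identifying a path with its set of prefixes embeds $X$ topologically in $\{0,1\}^\Lambda$. The image consists of the *filters*, that is, the nonempty sets $T\subseteq\Lambda$ such that

- $\mu\alpha\in T$ implies $\mu\in T$;
- $\mu,\nu\in T$ implies $\mu\alpha\in T$ for some $(\alpha,\beta)\in\Lambda^{\min}(\mu,\nu)$.

Indeed, the degrees occurring in a filter form a set $\{j\in\mathbb N^k:j\le m\}$, and the filter has exactly one element $\lambda_j$ of each such degree. The equations $\lambda_j=\lambda_i\,x(i,j)$ define the corresponding path.

By finite alignment, each instance of the two conditions involves only finitely many coordinates. So $D_\lambda$ is closed in $\{0,1\}^\Lambda$, hence compact. The bijection $\sigma^{d(\lambda)}:D_\lambda\to D_{s(\lambda)}$ pulls $D_\alpha$ back to $D_{\lambda\alpha}$. It is thus a continuous bijection of compact Hausdorff spaces, hence a homeomorphism.

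(b) By definition, $x\in\partial\Lambda$ if and only if $x$ lies in no $U(\lambda,E)$ with $E$ exhaustive. Since $\rho\in D_\rho$, the cylinders contained in $D_\lambda$ are exactly the $D_{\lambda\tau}$. By (4), $D_{\lambda\tau}$ misses $D_{\lambda\alpha}$ exactly when $\Lambda^{\min}(\alpha,\tau)=\emptyset$. So $U(\lambda,E)$ contains a cylinder exactly when $E$ is not exhaustive.

(c) By (b), the complement of $\partial\Lambda$ is open. The homeomorphism in (a) matches the cylinders in $D_{s(\lambda)}$ with those in $D_\lambda$, so (b) also gives the last assertion. By Zorn's lemma the filter $\{v\}$ lies in a maximal filter $x$. The compact sets $D_\lambda$, $\lambda\preceq x$, are directed downwards and have intersection $\{x\}$. So every neighbourhood of $x$ contains one of them, and $x\in D_v\cap\partial\Lambda$. $\square$

Regard $X\times\mathbb Z^k\times X$ as a groupoid with $(x,m,y)(y,n,z)=(x,m+n,z)$, and identify $x$ with $(x,0,x)$. A *bisection* is a subset on which the range and source maps are injective. The bisections of any groupoid form an inverse semigroup whose idempotents are the sets of units.

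For $s(\mu)=s(\nu)$, define
$$Z(\mu,\nu)=\{(\mu z,\ d(\mu)-d(\nu),\ \nu z):z\in D_{s(\mu)}\}.$$
This is a bisection with range $D_\mu$, source $D_\nu$ and inverse $Z(\nu,\mu)$. Let $G$ be the union of these sets, with the topology generated by them and their complements.

By (4), $\nu z=\xi z'$ holds exactly when $(z,z')=(\alpha z'',\beta z'')$ for some $(\alpha,\beta)\in\Lambda^{\min}(\nu,\xi)$ and some path $z''$, and these are then unique. This gives
$$Z(\mu,\nu)Z(\xi,\eta)=\bigsqcup_{(\alpha,\beta)\in\Lambda^{\min}(\nu,\xi)}Z(\mu\alpha,\eta\beta),\tag{5}$$
so $G$ is a subgroupoid. It also shows that every composable pair in $G$ lies in a set of the form $Z(\mu,\nu)\times Z(\nu,\eta)$. Similarly,
$$Z(\mu,\nu)\cap Z(\xi,\eta)=\bigsqcup_{\substack{(\alpha,\beta)\in\Lambda^{\min}(\nu,\eta)\\ \mu\alpha=\xi\beta}}Z(\mu\alpha,\nu\alpha).\tag{6}$$
Indeed, a common element has source $\nu\alpha z=\eta\beta z$ and range $\mu\alpha z=\xi\beta z$. Its middle coordinate forces $d(\mu\alpha)=d(\xi\beta)$, so $\mu\alpha=\xi\beta$. The reverse inclusion is clear.

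**Lemma 3.** *$G$ is a locally compact Hausdorff ample groupoid with unit space $X$, and $\partial\Lambda$ is closed and invariant. $S_\Lambda$ is an inverse semigroup, and there is an isomorphism of topological groupoids $\mathcal G_\Lambda\cong G$ that fixes $X$ and carries $\Psi(\{(\mu,\nu)\})$ to $Z(\mu,\nu)$.*

*Proof.* By (6), the relative topology on $Z(\mu,\nu)$ is generated by the sets $Z(\mu\alpha,\nu\alpha)$ and their complements. So its parametrization by $z\in D_{s(\mu)}$ is a homeomorphism. Thus $G$ is covered by clopen compact Hausdorff sets, and is locally compact and Hausdorff.

In these coordinates inversion is $z\mapsto z$, and multiplication on the composable pairs in $Z(\mu,\nu)\times Z(\nu,\eta)$ is $(z,z)\mapsto z$. Range and source are the homeomorphisms $z\mapsto\mu z$ and $z\mapsto\nu z$. So $G$ is an ample groupoid. Lemma 2(c) shows that $\partial\Lambda$ is closed and invariant.

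For a finite set $F$ of pairs put $Z(F)=\bigcup_{(\mu,\nu)\in F}Z(\mu,\nu)$. By (4), $F\in S_\Lambda$ exactly when this union is disjoint and is a bisection. In that case $Z(F)$ determines $F$: the paths $\nu$ are the $\preceq$-minimal finite paths in the source of $Z(F)$, and $\mu$ is the range of the element with source $\nu$.

For $F,F'\in S_\Lambda$, (5) gives $Z(FF')=Z(F)Z(F')$. This is a bisection, and the union defining it is disjoint because an element of a product of two bisections factors in only one way. So $FF'\in S_\Lambda$. Also $Z(F^*)=Z(F)^{-1}$. Thus $Z$ identifies $S_\Lambda$ with an inverse semigroup of bisections.

For $x\in D_F$, let $g(F,x)$ be the element of $Z(F)$ with source $x$. Its range is $\theta_F(x)$. If $P$ is idempotent, then $Z(FP)$ is the part of $Z(F)$ with source in $D_P$. So $[F,x]=[F',x]$ implies $g(F,x)=g(F',x)$. Conversely, if $g(F,x)=g(F',x)$, then by (6) this element lies in some $Z(\mu,\nu)\subseteq Z(F)\cap Z(F')$. Then $P=\{(\nu,\nu)\}$ satisfies $x\in D_P$ and $FP=F'P$.

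So $[F,x]\mapsto g(F,x)$ is a bijection $\mathcal G_\Lambda\to G$. It preserves ranges, sources and products. It carries $\Psi(F)$ onto $Z(F)$, so it is a homeomorphism. $\square$

## 6. Proof of Theorem B

By Lemma 3, only the two isomorphisms remain, and we may work with $G$. We use the following basic facts about a second countable, locally compact Hausdorff étale groupoid $H$; see [R, Chapter II] and [Si].

- $C_c(H)$ is a dense $*$-subalgebra of $C^*(H)$. For compact open bisections $V,W$ we have $1_V1_W=1_{VW}$ and $1_V^*=1_{V^{-1}}$.
- If $f\in C_c(H)$ is supported in an open bisection, then $\|f\|=\|f\|_\infty$.
- If $c:H\to\mathbb Z^k$ is a continuous homomorphism and $\omega\in\mathbb T^k$, then pointwise multiplication by $\omega^{c}$ extends to an automorphism of $C^*(H)$.

Let $(A,Y)$ be $(\mathcal TC^*(\Lambda),X)$ or $(C^*(\Lambda),\partial\Lambda)$, and let $H=G|_Y$.

*The homomorphism.* Since $Y$ is invariant, intersecting with $H$ respects products of subsets of $G$. So (5) shows that the functions $1_{Z(\lambda,s(\lambda))\cap H}$ satisfy the Toeplitz relations. The resulting homomorphism on $\mathcal TC^*(\Lambda)$ satisfies
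$$t_\mu t_\nu^*\mapsto1_{Z(\mu,\nu)\cap H},\qquad Q_{v,E}\mapsto1_{U(v,E)\cap Y}.$$
If $E$ is exhaustive, then $U(v,E)\cap\partial\Lambda=\emptyset$. So in both cases we obtain $\varphi:A\to C^*(H)$.

*Surjectivity.* The sets $Z(\mu,\nu)\cap H$ form a clopen cover of $H$. So every $f\in C_c(H)$ is a finite sum of continuous functions, each supported in one of them. On the compact set $Z(\mu,\nu)\cap H$, the functions $\varphi(t_{\mu\alpha}t_{\nu\alpha}^*)$ separate points. By (4) they span a unital self-adjoint algebra under pointwise operations. By Stone–Weierstrass and the second fact above, the closed range of $\varphi$ contains $C_c(H)$. So $\varphi$ is onto.

*Injectivity.* Apply the third fact to $c(x,n,y)=n$, which is locally constant. It gives automorphisms $\gamma'_\omega$ of $C^*(H)$ with $\gamma'_\omega\circ\varphi=\varphi\circ\gamma_\omega$. So $I=\ker\varphi$ is gauge-invariant, and $\overline{\Phi(I)}\subseteq I$. Suppose $I\neq0$, and apply Lemma 1.

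If $Y=X$, then $I$ contains a nonzero $Q_{v,E}$, and necessarily $v\notin E$. The path $v$ then lies in $U(v,E)$, so $\varphi(Q_{v,E})\ne0$, a contradiction.

If $Y=\partial\Lambda$, then $I$ contains some $t_w$. But $\varphi(t_w)=1_{D_w\cap\partial\Lambda}\neq0$ by Lemma 2(c), again a contradiction. $\blacksquare$
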